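\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\efec}{essentially \mbox{$4$-edge-connected}}
\newcommand{\binv}{\mbox{$b$-invariant}}
\newcommand{\qbinv}{\mbox{quasi-$b$-invariant}}

\title{On adjacent quasi-$b$-invariant edges in cubic bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A removable edge $e$ of a brick $G$ is $b$-invariant if $G-e$ has one brick, and quasi-$b$-invariant if it has two. Kothari, Carvalho, Lucchesi and Little (2020) studied essentially $4$-edge-connected cubic bricks with two adjacent quasi-$b$-invariant edges. They showed that deleting either edge leaves two copies of $K_4$ as bricks, that the graph is nonsolid, nonplanar and non-Pfaffian, and that all remaining edges are $b$-invariant except in the Petersen graph and the Cubeplex.

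We give a short proof of their theorem in full. The longest part of the original proof, which identifies the bricks, is replaced by two applications of an elementary identity for the sizes of cuts. These exhibit a fixed subgraph on ten vertices, from which the other assertions are deduced.
\end{abstract}

\section{Matching covered graphs}

A graph with a perfect matching is \emph{matchable}. A connected graph with at least one edge is \emph{matching covered} if its perfect matchings cover its edge set. A graph $G$ on at least four vertices is \emph{bicritical} if $G-y-z$ is matchable whenever $y\neq z$.

If $G$ is matchable, then $G-S$ has at most $|S|$ odd components for every vertex set $S$. A nonempty set attaining this bound is a \emph{barrier}; it is \emph{nontrivial} if $|S|\ge2$. By Tutte's Theorem, $G-y-z$ fails to be matchable exactly when $y$ and $z$ lie in a common barrier. So the barriers of a matching covered graph are stable, and a matchable graph on at least four vertices is bicritical exactly when it has no nontrivial barrier. For this and the other basic facts recalled below, see \cite{lova87,lopl86}.

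\subsection{Tight cut decompositions}

We write $\partial(S)$ for the set of edges between $S$ and its complement $\overline S$, and put $d(S):=|\partial(S)|$. The cut is \emph{trivial} if $S$ or $\overline S$ is a singleton. Its \emph{contractions} $G/S$ and $G/\overline S$ arise by shrinking one side to a vertex. We let a vertex set stand also for the subgraph that it induces. Counting edges gives, for any vertex sets $P$ and $Q$,
\begin{equation}\label{eq:uncross}
d(P-Q)+d(Q-P)=d(P)+d(Q)-2m,
\end{equation}
where $m$ is the number of edges between $P\cap Q$ and $\overline{P\cup Q}$.

A cut of a matching covered graph is \emph{tight} if it meets every perfect matching in exactly one edge, and \emph{separating} if both contractions are matching covered. A cut is separating whenever each edge lies in a perfect matching that meets the cut exactly once; in particular, tight cuts are separating. Passing repeatedly to the contractions of nontrivial tight cuts, one ends with graphs that have no such cuts. The nonbipartite ones are \emph{bricks}. We rely on two classical theorems.

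\begin{theorem}[Lov\'asz \cite{lova87}]
Up to multiple edges, the list of bricks obtained from a matching covered graph $G$ does not depend on the tight cuts chosen.
\end{theorem}

The length of this list is denoted by $b(G)$; it is zero exactly when $G$ is bipartite.

\begin{theorem}[Edmonds, Lov\'asz and Pulleyblank \cite{elp82}]\label{thm:elp}
The bricks are precisely the $3$-connected bicritical graphs.
\end{theorem}

\subsection{$b$-invariant edges}

An edge $e$ of a brick $G$ is \emph{removable} if $G-e$ is matching covered. A removable edge is \emph{\binv} if $b(G-e)=1$ and \emph{\qbinv} if $b(G-e)=2$. Carvalho, Lucchesi and Murty \cite{clm02a} proved that the only bricks without a \binv\ edge are $K_4$, the triangular prism and the Petersen graph.

A brick $G$ is \emph{near-bipartite} if $G-f-f'$ is bipartite and matching covered for some edges $f$ and $f'$. It is \emph{solid} if all its separating cuts are trivial. It is \emph{Pfaffian} if it has an orientation in which every even cycle $C$ with $G-V(C)$ matchable has an odd number of edges pointing each way around $C$. Besides the facts above, we shall quote only that the Petersen graph is non-Pfaffian (see \cite{clm12}).

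\subsection{Edges of an \efec\ cubic brick}

A cubic brick is \emph{\efec} if all its $3$-cuts are trivial. One example is the \emph{Cubeplex}: subdivide three of the four edges in a parallel class of the cube, and join the three new vertices to a twelfth vertex. This graph comes from the work of Fischer and Little \cite{fili01} on Pfaffian graphs. Our purpose is to reprove the following result of Kothari, Carvalho, Lucchesi and Little \cite{kcll20}.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $e_1$ and $e_2$ are adjacent \qbinv\ edges of an \efec\ cubic brick $G$. Then:
\begin{enumerate}[(i)]
\item up to multiple edges, the two bricks of $G-e_1$ and the two bricks of $G-e_2$ are copies of $K_4$;
\item $G$ is not solid, not planar and not Pfaffian;
\item $G$ can be near-bipartite only if it is the Cubeplex;
\item $G$ can have a third \qbinv\ edge only if it is the Petersen graph.
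\end{enumerate}
Moreover, if $G$ is neither of these two graphs, then all edges other than $e_1$ and $e_2$ are \binv.
\end{theorem}

The theorem yields the lower bound of \cite{kcll20} on the number of \binv\ edges in the non-near-bipartite case (Corollary~\ref{cor:bound} below). Lu, Feng and Wang \cite{lfw20} used it to settle the near-bipartite case.

The proof in \cite{kcll20} is the only earlier one known to us. Most of its length goes into statement~(i). There the bricks of $G-e_1$ are classified as flexible or inflexible, and a series of perfect matchings is constructed for each type. This requires a removability theorem for a wider class of cubic bricks and several lemmas on extending matchings. We need none of this: Propositions~\ref{prp:both} and~\ref{prp:K4} do the same work by applying \eqref{eq:uncross} twice. We also avoid the Three Case Lemma of \cite{clm02} and the enumeration of bricks of order ten.

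Several other ideas are taken from \cite{kcll20}. They are the structure described in Theorem~\ref{thm:frame}, the argument for Proposition~\ref{prp:one}, the certificates of nonplanarity and of being non-Pfaffian, the use of four pentagons for~(iii), and the use of odd cycles for~(iv). All are proved here, and no result of \cite{kcll20} is assumed.

\subsection{Organization of this paper}

Section~\ref{sec:bricks} describes the brick relative to one edge that is not \binv. Section~\ref{sec:proof} compares two such descriptions and proves the Main Theorem. Section~\ref{sec:consequences} derives the lower bound.

\section{Essentially $4$-edge-connected cubic bricks}\label{sec:bricks}

From now on $G$ is an \efec\ cubic brick. Thus $G$ is simple and bicritical, and each nonempty proper subset $S$ of $V(G)$ satisfies
\begin{equation}\label{eq:conn}
d(S)\ge3,\quad\text{with equality only if $|S|=1$ or $|\overline S|=1$.}
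\end{equation}
In particular, $S$ is connected whenever $d(S)\le5$.

\subsection{Removability}

The count in the next lemma is a familiar one; compare \cite{ekk10} and \cite[Section~3]{kcll20}.

\begin{lemma}\label{lem:barrier}
Let $f$ be an edge and $S$ a nontrivial barrier of $G-f$. Then all components of $G-f-S$ are odd, $f$ joins two of them, and one of the following holds:
\begin{enumerate}[(a)]
\item $S$ is stable, one component $Q$ has $d(Q)=5$, and the others are single vertices;
\item $S$ spans exactly one edge, and all components are single vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S$ is not a barrier of $G$, the edge $f$ joins two of the $|S|$ odd components. If $S$ spans $k$ edges, then summing over all components gives $\sum_Q d(Q)=3|S|-2k+2$. Every term is at least three, so there is no room for an even component. As $G$ is cubic, every term is then odd. Hence either $k=0$ and just one term exceeds three, being five, or $k=1$ and all terms equal three. Now apply \eqref{eq:conn}.
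\end{proof}

Call $\{f,f'\}$ an \emph{odd pair} if, for some vertex set $A$, the only edge inside $A$ is $f$ and the only edge inside $\overline A$ is $f'$.

\begin{corollary}\label{cor:pair}
If $G$ is near-bipartite or has a nonremovable edge, then $G$ has an odd pair.
\end{corollary}
\begin{proof}
Two complementary vertex sets of equal size in a cubic graph span equally many edges. So if $G-f-f'$ is bipartite and matchable, then $\{f,f'\}$ is an odd pair. If instead $f$ is nonremovable, some edge $f'$ lies in no perfect matching of the matchable graph $G-f$. A barrier of $G-f$ contains both ends of $f'$, and Lemma~\ref{lem:barrier}(b) shows that $\{f,f'\}$ is an odd pair.
\end{proof}

The first sentence of this proof also shows that $G-e$ is nonbipartite for every removable edge $e$. Thus a removable edge is either \binv\ or satisfies $b(G-e)\ge2$. In the latter case we call it \emph{splitting}. Every \qbinv\ edge is splitting.

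\subsection{$b$-invariance and quasi-$b$-invariance}

Let $e$ be removable and let $B$ be a nontrivial barrier of $G-e$. Since $B$ is stable, Lemma~\ref{lem:barrier}(a) applies. Let $I$ be the set of isolated vertices of $G-e-B$, and call $X:=B\cup I$ the \emph{hull} of $B$. Then $|I|=|B|-1$, the set $I$ contains an end of $e$, and $d(X)=5$. Every perfect matching of $G-e$ matches $I$ into $B$, so $X$ defines a tight cut of $G-e$, and $(G-e)/\overline X$ is bipartite. Therefore shrinking pairwise disjoint hulls in $G-e$ produces a matching covered graph with the same bricks.

\begin{theorem}\label{thm:frame}
Let $e=ww'$ be a splitting edge. Then $V(G)$ has a partition into four connected parts $X,L,X',L'$, taken in this cyclic order, such that:
\begin{enumerate}[(i)]
\item $X=B\cup I$ and $X'=B'\cup I'$ are hulls with $w\in I$ and $w'\in I'$, and $|L|$ and $|L'|$ are even;
\item consecutive parts are joined by exactly two edges, which are nonadjacent, and $e$ is the only other edge between distinct parts;
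\item the graph $H$ obtained from $G-e$ by shrinking $X$ to $x$ and $X'$ to $x'$ is bicritical;
\item the union of any two consecutive parts is nonbipartite.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a family of pairwise disjoint hulls so that the graph $H$, obtained by shrinking each of them in $G-e$, has as few vertices as possible.

Suppose that $H$ has a nontrivial barrier $S$. Form $\widehat S$ by replacing each contraction vertex in $S$ with the barrier $B$ of its hull. In $G-e-\widehat S$, each replaced hull contributes $|B|-1$ isolated vertices, and each of the $|S|$ odd components of $H-S$ expands to a union of components of odd total order. This gives $|\widehat S|$ disjoint odd sets. So $\widehat S$ is a barrier of $G-e$, and by Lemma~\ref{lem:barrier} these sets are exactly the components. The hull of $\widehat S$ therefore contains the replaced hulls and misses the others. Using it in place of the replaced hulls identifies all vertices of $S$, contrary to the choice of $H$. Hence $H$ is bicritical.

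As $b(H)\ge2$, Theorem~\ref{thm:elp} provides a $2$-vertex-cut $\{x,x'\}$ of $H$. Each component $L$ of $H-x-x'$ is matchable, and so even. Moreover $x$ has two distinct neighbours in $L$. Otherwise we could pick $a\in L$ such that $x$ has no neighbour in the odd set $L-a$, and $H-a-x'$ would not be matchable. The same holds for $x'$. So $x$ and $x'$ have degree at least four, and they arise from hulls $X$ and $X'$.

Every hull contains an end of $e$ among its isolated vertices. Hence the family has no third member, and we may assume that $w\in I$ and $w'\in I'$. Now $x$ and $x'$ have degree exactly $5-1=4$. It follows that there are just two components $L$ and $L'$, that $d(L)=d(L')=4$, and that $x$ and $x'$ are nonadjacent. The two edges between $X$ and $L$ have distinct ends $a,a'$ in $L$. They also have distinct ends in $X$, because a common end $y$ would give $d(L+y)=3$. The other pairs of consecutive parts are alike, and $X$ and $X'$ are connected by \eqref{eq:conn}. This proves (i)--(iii).

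A perfect matching of $H-a-a'$ matches $x$ into $L'$, and so by parity it matches $x'$ into $L'$ too. Thus $L-a-a'$ and $L$ are both matchable. The union of two such matchings contains a path of odd length from $a$ to $a'$. The neighbours of $a$ and $a'$ in $X$ lie in $B$, so a path of even length joins them in the connected bipartite graph $X$. The two paths give an odd cycle in $X\cup L$, and (iv) follows by symmetry.
\end{proof}

We call such a partition a \emph{frame} for $e$; see Figure~\ref{fig}. By parity, every perfect matching of $H$ matches $x$ and $x'$ into the same one of $L$ and $L'$. Hence $L+x$ defines a tight cut of $H$, and $X\cup L$ defines a tight cut of $G-e$. Put $Y:=X-w$ and $Y':=X'-w'$, and note that $d(Y)=d(Y')=6$. The next lemma holds equally with $X$ and $X'$ exchanged.

\begin{lemma}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}[(a)]
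\item For distinct $y,z\in B$, every perfect matching of $G-y-z$ contains $e$, and $Y-y-z$ is matchable.
\item If some vertex of $B$ has no neighbour in $I-w$, then $|B|=2$.
\item If a vertex has one neighbour in $B$ and another in $B'$, then this vertex and its third neighbour make up $L$ or $L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a matching exists because $G$ is bicritical. It matches the $|B|-2$ vertices of $I-w$ onto $B-y-z$, which leaves only $w'$ for $w$.

(b) If $y$ is that vertex, then $d(Y-y)=3$, so $|Y|=2$.

(c) The vertex, say $\ell$, lies outside $X\cup X'$ by Theorem~\ref{thm:frame}(ii); assume that $\ell\in L$. Its third neighbour lies in $L$, since $L$ is connected. Then $d(L-\ell)=3$, so $|L|=2$.
\end{proof}

Since the edges in Theorem~\ref{thm:frame}(ii) are nonadjacent, we also have the following. If $|B|=2$, each vertex of $B$ has one neighbour in $L$ and one in $L'$. If $|L|=2$, each vertex of $L$ has one neighbour in $B$ and one in $B'$.

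\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4pt}]
\draw (-1.3,1.5) rectangle (1.3,2.3); \node at (0,1.9) {$Y$};
\draw (-1.3,-1.5) rectangle (1.3,-2.3); \node at (0,-1.9) {$Y'$};
\draw (-3,-0.6) rectangle (-1.8,0.6); \node at (-2.4,0) {$L$};
\draw (3,-0.6) rectangle (1.8,0.6); \node at (2.4,0) {$L'$};
\foreach \a in {1,-1} \foreach \b in {1,-1} {
  \draw (\a*1.3,\b*2.1) -- (\a*2.7,\b*0.6);
  \draw (\a*1.3,\b*1.7) -- (\a*2.2,\b*0.6);
  \draw (0,\b*0.7) -- (\a*0.4,\b*1.5);}
\draw (0,0.7) -- node[left]{$e$} (0,-0.7);
\node[dot,label=right:$w$] at (0,0.7) {};
\node[dot,label=right:$w'$] at (0,-0.7) {};
\begin{scope}[xshift=8.5cm]
\foreach \a in {45,135,225,315} \draw[dashed] (\a:2) -- (\a:2.8);
\node[dot,label=left:$s_3$] (s3) at (180:2) {};
\node[dot,label=left:$s_1$] (s1) at (135:2) {};
\node[dot,label=above:$u_1$] (u1) at (90:2) {};
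\node[dot,label=right:$t_1$] (t1) at (45:2) {};
\node[dot,label=right:$t_3$] (t3) at (0:2) {};
\node[dot,label=right:$t_2$] (t2) at (315:2) {};
\node[dot,label=below:$u_2$] (u2) at (270:2) {};
\node[dot,label=left:$s_2$] (s2) at (225:2) {};
\node[dot,label=below:$u_3$] (u3) at (-0.8,-0.45) {};
\node[dot,label=right:$v$] (v) at (0.45,0.8) {};
\draw (s3)--(s1)--(u1)--(t1)--(t3)--(t2)--(u2)--(s2)--(s3);
\draw (s3)--(u3)--(t3) (u1)--(v)--(u2) (v)--(u3);
\end{scope}
\end{tikzpicture}
\caption{A frame for $e$ (left), and the subgraph $T$ of Section~\ref{sec:K4} (right)}
\label{fig}
\end{figure}

\section{Proof of the Main Theorem}\label{sec:proof}

We assume only that $e_1=vu_1$ and $e_2=vu_2$ are splitting. Let $e_3=vu_3$ be the third edge at $v$, and let $s_j,t_j$ be the other two neighbours of $u_j$. For $i\in\{1,2\}$, fix a frame for $e_i$ with $w=v$ and $w'=u_i$, and give all its objects the subscript $i$. Then
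\[
u_2,u_3\in B_1,\qquad u_1,u_3\in B_2,\qquad s_1,t_1\in B_1',\qquad s_2,t_2\in B_2'.
\]

\subsection{The barriers $B_1$ and $B_2$}

The first step follows \cite[Section~5.1]{kcll20}, where the observation used for $q\in I_1$ is credited to \cite{clm06}.

\begin{proposition}\label{prp:one}
$|B_1|=2$ or $|B_2|=2$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:frame}(b), $u_3$ has a neighbour in $I_1-v$ and a neighbour $q\in I_2-v$. We shall find a neighbour $p\ne u_3$ of $q$ and a perfect matching of $G-u_3-p$ containing $e_1$. Since $u_3,p\in B_2$, that matching must also contain $e_2$ by Lemma~\ref{lem:frame}(a), which is impossible.

If $q\in I_1$, then any such $p$ lies in $B_1$, and Lemma~\ref{lem:frame}(a) supplies the matching. Otherwise we may assume that $q\in L_1'$, so that $u_3$ has no neighbour in $L_1$. Take $p\in L_1'$. A perfect matching of $H_1-x_1-p$ shows that $L_1'-p+z'$ is matchable for some $z'\in B_1'$. One of the two edges between $L_1$ and $B_1'$ ends at a vertex $y'\ne z'$. A perfect matching of $H_1$ through this edge shows that $L_1+y+y'$ is matchable for some $y\in B_1-u_3$. Finally, $Y_1-y-u_3$ and $Y_1'-y'-z'$ are matchable by Lemma~\ref{lem:frame}(a). These four matchings and $e_1$ form the matching we want.
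\end{proof}

\begin{proposition}\label{prp:both}
$B_1=\{u_2,u_3\}$ and $B_2=\{u_1,u_3\}$.
\end{proposition}
\begin{proof}
We may assume that $B_1=\{u_2,u_3\}$, so each of $u_2,u_3$ has one neighbour in $L_1$ and one in $L_1'$. Put $K:=L_1\cup L_1'$ and $Z:=Y_2-K-u_3$. There is no edge between $L_1$ and $L_1'$, and none between $u_3$ and $Z$. Thus \eqref{eq:uncross}, applied to $K$ and $Y_2$, gives
\[
d(L_1-Y_2)+d(L_1'-Y_2)+d(Z)+3\;\le\; d(K)+d(Y_2)\;=\;14 .
\]
The neighbour of $u_2$ in $L_1$ belongs to $B_2'$, and it has a neighbour in $L_1$. Neither of these two vertices lies in $Y_2$, since no edge joins $X_2'$ to $Y_2$. Hence $d(L_1-Y_2)\ge4$, and likewise $d(L_1'-Y_2)\ge4$.

So $d(Z)\le3$. As $u_1\in Z$, we get $Z=\{u_1\}$. The vertices $s_1,t_1\in B_1'$ lie outside $K+u_3$ and outside $Z$, and hence outside $Y_2$. Lemma~\ref{lem:frame}(b), applied to $u_1$, gives $|B_2|=2$.
\end{proof}

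\subsection{Bricks isomorphic to $K_4$}\label{sec:K4}

By Proposition~\ref{prp:both}, we may choose the labels so that
\[
s_2,s_3\in L_1,\qquad t_2,t_3\in L_1',\qquad s_1,s_3\in L_2,\qquad t_1,t_3\in L_2'.
\]

\begin{proposition}\label{prp:K4}
Each of $L_1,L_1',L_2,L_2'$ consists of just the two vertices listed.
\end{proposition}
\begin{proof}
By symmetry it is enough to treat $L_1$. The edge $s_3u_3$ joins $L_1\cap L_2$ to $\overline{L_1\cup L_2}$, so \eqref{eq:uncross} gives
\[
d(L_1-L_2)+d(L_2-L_1)\le4+4-2=6 .
\]
The two differences contain $s_2$ and $s_1$ respectively, so both are singletons by \eqref{eq:conn}. Thus $L_1-s_2\subseteq L_2$. Being in $X_2'$, the vertex $s_2$ has at most one neighbour in $L_2$, and hence exactly one in $L_1$. Therefore $d(L_1-s_2)=3$, and $L_1=\{s_2,s_3\}$.
\end{proof}

It follows that both contractions of the tight cut $\partial(L_i+x_i)$ of $H_i$ are $K_4$ with one edge doubled. This proves statement~(i).

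The ten vertices $v,u_j,s_j,t_j$ are distinct, as the first frame shows. They carry the subgraph $T$ of Figure~\ref{fig}, which consists of the octagon $s_3s_1u_1t_1t_3t_2u_2s_2$ and the edges $e_1,e_2,e_3,u_3s_3,u_3t_3$. Call $s_1,t_1,s_2,t_2$ the \emph{corners}; these are the vertices of degree two in $T$. Call the paths $u_1vu_2$, $s_1s_3s_2$ and $t_1t_3t_2$ the \emph{rungs}. Put
\[
R:=V(G)-V(T)=Y_1'-s_1-t_1 .
\]

\begin{lemma}\label{lem:R}
\begin{enumerate}[(a)]
\item If two corners are adjacent, then $G$ is the Petersen graph.
\item Otherwise each corner has one neighbour in $R$, and $R$ is connected and bipartite. The neighbours of $s_1,t_1$ lie in its colour class $R\cap I_1'$, and those of $s_2,t_2$ lie in its colour class $R\cap B_1'$.
\item Every odd cycle that avoids $u_3$ contains a rung.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $d(R)\le2$, so $R$ is empty. By \eqref{eq:conn} there are no triangles, so $G=T+s_1t_2+s_2t_1$, which is the Petersen graph. In (b) we have $d(R)=4$, so $R$ is connected; the rest is read from the first frame. That frame also shows that $G-\{u_3,v,s_3,t_3\}$ is bipartite, with colour classes $B_1'+u_2$ and $I_1'+s_2+t_2$. This gives~(c).
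\end{proof}

\subsection{Nonsolid, nonplanar and non-Pfaffian}

\begin{proposition}
Statement (ii) holds.
\end{proposition}
\begin{proof}
Consider the nontrivial cut $C:=\partial(X_1\cup L_1)$. Every edge other than $e_1$ lies in a perfect matching of $G-e_1$, and such a matching meets $C$ once. Now take $e_1$, $u_2s_2$, $u_3s_3$ and the two edges from $L_1'$ to $B_1'$. By Lemma~\ref{lem:frame}(a), these extend inside $Y_1'$ to a perfect matching, which meets $C$ only in $e_1$. So $C$ is separating, and $G$ is not solid.

The subgraph $T$ is a subdivision of $K_{3,3}$ with classes $\{u_1,u_2,u_3\}$ and $\{v,s_3,t_3\}$, so $G$ is not planar.

For the last assertion we may assume that $G$ is not the Petersen graph. Consider the three paths $u_1vu_2$, $u_1s_1s_3s_2u_2$ and $u_1t_1t_3t_2u_2$. Any two form an even cycle, and by Lemma~\ref{lem:frame}(a) the complement of this cycle is matchable. For the last two paths, use $e_3$ and a perfect matching of $Y_1'-s_1-t_1$. For the first two, use $u_3t_3$, the edge $t_2z$ with $z\in R\cap B_1'$, and a perfect matching of $Y_1'-s_1-z$. The remaining pair is symmetric.

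Given an orientation, count on each path the edges that point towards $u_2$. Two of the three counts have the same parity. The paths have even length, so the cycle formed by these two has an even number of edges pointing each way. Hence $G$ is not Pfaffian.
\end{proof}

\subsection{The Cubeplex}

By Corollary~\ref{cor:pair}, the next proposition implies statement~(iii).

\begin{proposition}\label{prp:cubeplex}
If $G$ has an odd pair, then $G$ is the Cubeplex.
\end{proposition}
\begin{proof}
Let $f$ be the only edge inside $A$ and $f'$ the only edge inside $\overline A$. Every odd cycle contains exactly one of them. Apply this to the four pentagons $u_3vu_is_is_3$ and $u_3vu_it_it_3$, where $i\in\{1,2\}$. An edge other than $e_3$ lies on at most two of these. So if $e_3\notin\{f,f'\}$, then $f$ and $f'$ lie on complementary pairs of pentagons. This makes $\{f,f'\}$ equal to $\{e_1,e_2\}$ or $\{u_3s_3,u_3t_3\}$, although $f$ and $f'$ are nonadjacent.

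We may thus assume that $f=e_3$. Then $f'$ lies on none of the pentagons, and so not in $T$. Hence $u_1,u_2,s_3,t_3\in\overline A$, the corners lie in $A$, and their third neighbours lie in $\overline A$. In particular Lemma~\ref{lem:R}(b) applies.

Let $D$ be the set of vertices that can be reached in the graph $R-f'$ from the neighbours of $s_1$ and $t_1$ in $R$. Each step changes sides in both $(A,\overline A)$ and $(B_1',I_1')$, so $D\cap\overline A\subseteq I_1'$. The neighbours of $s_2$ and $t_2$ in $R$ therefore lie in $R-D$. No edge except $f'$ can join $D$ to $R-D$, so $d(D)\le3$ and $d(R-D)\le3$. Thus $R$ consists of two adjacent vertices, one joined to $s_1,t_1$ and the other to $s_2,t_2$. This is the Cubeplex, with the rungs as its subdivided edges.
\end{proof}

\subsection{The Petersen graph}

\begin{proposition}\label{prp:petersen}
If $G$ has a splitting edge $e\notin\{e_1,e_2\}$, then $G$ is the Petersen graph.
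\end{proposition}
\begin{proof}
Suppose not, so that no two corners are adjacent. Take a frame $X,L,X',L'$ for $e=ww'$. References to (b) and (c) in this proof are to Lemma~\ref{lem:frame}.

\medskip\noindent
\textbf{Case 1:} $e=e_3$.

Say $w=v$. Then $u_1,u_2\in B$ and $s_3,t_3\in B'$. By (c), each of the four corners forms $L$ or $L'$ together with its third neighbour. So two corners are adjacent, a contradiction.

\medskip\noindent
\textbf{Case 2:} $e\in\{u_3s_3,u_3t_3\}$.

Say $w=u_3$ and $w'=s_3$. Then $v,t_3\in B$ and $s_1,s_2\in B'$. Applying (c) to $u_1$ and $u_2$ shows that $L$ and $L'$ are $\{u_1,t_1\}$ and $\{u_2,t_2\}$. Applying (b) to $v$ gives $X=\{v,u_3,t_3\}$. Hence the bipartite graph $X'$ contains $R$ and the rung $s_1s_3s_2$. But these contain an odd cycle, by Lemma~\ref{lem:R}(b).

\medskip\noindent
\textbf{Case 3:} $e$ lies on the octagon.

The automorphisms of $T$ are transitive on the edges of the octagon, and in this case we use only that $T\subseteq G$ and that no two corners are adjacent. So say $w=s_3$ and $w'=s_1$. Then $u_3,s_2\in B$ and $u_1\in B'$. By (c) applied to $v$, we may assume that $L=\{v,u_2\}$. The neighbour of $u_2$ in $B'$ must be $t_2$. Applying (c) to $t_3$ gives $L'=\{t_3,t_1\}$, and applying (b) to $u_3$ gives $B=\{u_3,s_2\}$. The neighbour of $t_1$ in $B$ is then the corner $s_2$, a contradiction.

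\medskip\noindent
\textbf{Case 4:} $e\notin E(T)$.

Name the parts $Z_0,Z_1,Z_2,Z_3$ in cyclic order, with $u_3\in Z_0$. No edge of $T$ joins opposite parts. By Theorem~\ref{thm:frame}(iv) and Lemma~\ref{lem:R}(c), each of $Z_1\cup Z_2$ and $Z_2\cup Z_3$ contains a rung. The middle vertices of these rungs are adjacent to $u_3$, so they lie in $Z_1$ and $Z_3$ respectively. By Theorem~\ref{thm:frame}(ii), the third neighbour of $u_3$ lies in $Z_0$.

If the rung in $Z_1\cup Z_2$ were $u_1vu_2$, then the five edge-disjoint paths $vu_3$, $u_is_is_3$ and $u_it_it_3$ $(i=1,2)$ would all cross $\partial(Z_1\cup Z_2)$. This cut has only four edges besides $e$. The same argument applies to $Z_2\cup Z_3$. So we may assume that
\[
v\in Z_0,\qquad s_3\in Z_1,\qquad t_3\in Z_3,\qquad s_1,s_2\in Z_1\cup Z_2,\qquad t_1,t_2\in Z_2\cup Z_3 .
\]

At most four edges of $T$ leave $Z_0$, and $u_3s_3,u_3t_3$ are two of them. For $i\in\{1,2\}$, the vertex $u_i$ accounts for two more if it lies in $Z_0$, and for one more otherwise. So neither $u_1$ nor $u_2$ lies in $Z_0$. Both are adjacent to $v$, so we may assume that $u_1\in Z_1$ and $u_2\in Z_3$. This forces $t_1,s_2\in Z_2$.

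Since $Z_0$ is connected, it equals $\{v,u_3\}$. It has even order, so $\{Z_0,Z_2\}=\{L,L'\}$. Now $t_1$ has the neighbours $u_1\in Z_1$ and $t_3\in Z_3$, and by (c) its third neighbour is $s_2$. This last contradiction proves the proposition.
\end{proof}

This gives statement~(iv). Finally, suppose that $G$ is neither the Cubeplex nor the Petersen graph. Every edge is removable, by Corollary~\ref{cor:pair} and Proposition~\ref{prp:cubeplex}. Only $e_1$ and $e_2$ are splitting, by Proposition~\ref{prp:petersen}. So all other edges are \binv, and the Main Theorem is proved.\qed

\section{Consequences of the Main Theorem}\label{sec:consequences}

Because Section~\ref{sec:proof} dealt with arbitrary splitting edges, the lower bound follows as in \cite{kcll20}.

\begin{corollary}\label{cor:bound}
Let $G$ be an \efec\ cubic brick on $n$ vertices that is neither near-bipartite nor the Petersen graph. Then at least $n$ edges of $G$ are \binv.
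\end{corollary}
\begin{proof}
Suppose that some edge $f$ is nonremovable. By the proof of Corollary~\ref{cor:pair}, each edge that lies in no perfect matching of $G-f$ forms an odd pair with $f$. The complement of an odd pair is a cut, so two such edges would form a $2$-cut, namely the symmetric difference of the two complements. Hence there is just one such edge $f'$. Then $G-f-f'$ is bipartite and matching covered, contrary to the hypothesis.

So each of the $3n/2$ edges is \binv\ or splitting. If the splitting edges form a matching, there are at most $n/2$ of them. Otherwise $n\ge10$, and there are exactly two by Proposition~\ref{prp:petersen}.
\end{proof}

\end{document}
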